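\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Ric}{Ric}

\title{Equivariant Allen--Cahn Limits in Cohomogeneity $2$:\\ Exceptional Orbits, Corners and Generic Regularity}
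\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caju, Gaspar and Marx-Kuo showed that, for a cohomogeneity $2$ action without exceptional orbits, invariant Sine--Gordon phase transitions of bounded energy and bounded equivariant index converge to a minimal hypersurface which is immersed outside a set of codimension $7$. We remove the hypothesis on exceptional orbits and determine the singular set exactly. With no index bound at all, the limit is smoothly immersed outside finitely many orbits which depend only on the action, and along each of these it is modelled on a minimal isoparametric cone. An index bound excludes the unstable cones. We show that the limit is smooth everywhere, in every dimension, for a generic invariant metric, unless an isotropy group exchanges the two sides of one of the cones. This exception does not arise when there are no exceptional orbits.
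\end{abstract}

\tableofcontents

\section{Introduction}

Let a compact Lie group $G$ act by isometries on a closed connected Riemannian manifold $(M^{n+1},g)$. Hsiang--Lawson \cite{HL} showed that $G$-invariant minimal hypersurfaces correspond to minimal hypersurfaces of a weighted metric on $M/G$. When the cohomogeneity is at least $3$, they can be found by the equivariant min-max theories of Liu \cite{Liu} and Wang \cite{Wang22,WangDensity}. In cohomogeneity $2$ they correspond to geodesics on a singular surface, and min-max on surfaces a priori yields only geodesic nets.

A way around this difficulty is provided by the Allen--Cahn equation
\begin{equation}\label{AC}
\eps^2\Delta_g u=W'(u),
\end{equation}
whose solutions are the critical points of $E_\eps(u)=\int_M \frac{\eps}{2}|\nabla u|^2+\frac1\eps W(u)$. Solutions of bounded energy converge to stationary integral varifolds as $\eps\to0$ \cite{HT}, and min-max solutions were constructed by Guaraco \cite{Guaraco} and Gaspar--Guaraco \cite{GG}. On a closed surface, Chodosh--Mantoulidis \cite{CMwidths} proved that limits with bounded index are unions of closed geodesics if $W$ is the Sine--Gordon potential
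\begin{equation}\label{SG}
W(u)=\frac{1+\cos(\pi u)}{\pi^2}.
\end{equation}
Their proof rests on the classification of finite index entire solutions by Liu--Wei \cite{LiuWei} and on the curvature estimates of Wang--Wei \cite{WW}. See \cite{MSS,SSM} for bounds on the index and intersections of these geodesics, and \cite{Sun} for the widths of flat $2$-orbifolds.

Caju--Gaspar--Marx-Kuo \cite{CGM} recently developed the equivariant theory. Their main theorem \cite[Theorem 1.1]{CGM} concerns invariant solutions with bounded energy and bounded equivariant index, in cohomogeneity between $2$ and $7$. It states that the limit is a minimal hypersurface which is smooth outside a closed set $\Lambda$ of non-principal orbits with $\mathcal H^{n-7}(\Lambda)<\infty$. In cohomogeneity $2$ the potential is \eqref{SG}, the hypersurface may be immersed, and the action is required to have \emph{no exceptional orbits}.

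This paper treats all cohomogeneity $2$ actions, and describes $\Lambda$ with or without an index bound. It also shows that $\Lambda$ is typically empty. Without symmetry, generic regularity of min-max hypersurfaces has been obtained in ambient dimension $8$ \cite{CLS,LiWang}; see also \cite{Gen} for positive Ricci curvature in dimensions $9$ to $11$. No bound on the dimension is needed here.

\subsection{Statement of Results}

Throughout, the action has cohomogeneity $2$ and $W$ is given by \eqref{SG}. We allow the metric to vary along the sequence. An \emph{admissible sequence} for $g$ consists of $G$-invariant metrics $g_i\to g$ in $C^\infty$, numbers $\eps_i\to0$, and $G$-invariant solutions $u_i$ of \eqref{AC} for $(g_i,\eps_i)$ with $|u_i|\le1$ and $\sup_iE_{\eps_i}(u_i)<\infty$. A \emph{limit interface} is a subsequential limit of the associated varifolds (see \S\ref{sec.AC}).

Let $P=G\cdot x$ be a singular orbit, that is, an orbit of codimension $d\ge3$. The identity component of the isotropy group $G_x$ acts with cohomogeneity one on the unit sphere of the normal space $N_x\cong\R^d$. Its principal orbits are isoparametric hypersurfaces with $k\in\{1,2,3,4,6\}$ distinct principal curvatures. Exactly one of them is minimal, and we write $C_x\subset N_x$ for the cone over it. This cone is a hyperplane if and only if $k=1$.

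\begin{definition}
A singular orbit is a \emph{corner} if $k\ge2$. A corner is \emph{stable} if $d\ge4k$. It is \emph{reflecting} if some element of $G_x$ exchanges the two components of $N_x\setminus C_x$.
\end{definition}

These notions depend only on the action, and there are finitely many corners. An action without exceptional orbits has no reflecting corners. Our first result assumes nothing about the orbit types or the index.

\begin{theorem}\label{thm.structure}
Let $V$ be a limit interface, and let $\Lambda$ be the union of the corners contained in $\spt V$. Then $V=\sum_{a=1}^J m_a|\Sigma_a|$, where the $m_a$ are positive integers and the $\Sigma_a$ are compact $G$-invariant minimal hypersurfaces with the following properties.
\begin{enumerate}
\item[(i)] The $\Sigma_a$ are smoothly immersed in $M\setminus\Lambda$. Their intersections and self-intersections are transverse, and occur along finitely many orbits, none of which is singular.
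\item[(ii)] Near a singular orbit $P=G\cdot x\subset\spt V$, the varifold $V$ is a multiple of a single hypersurface, embedded away from $P$, with unique tangent cone $T_xP\times C_x$ at $x$. The germ of this hypersurface along $P$ is determined by the germ of $g$.
\end{enumerate}
In particular, $\Lambda$ is exactly the set where $V$ fails to be smoothly immersed.
\end{theorem}

Let $\Ind_G$ denote the Morse index computed on $G$-invariant functions.

\begin{theorem}\label{thm.index}
If moreover $\sup_i\Ind_G(u_i)<\infty$, then every corner in $\Lambda$ is stable. Hence $\Lambda$ is a finite union of orbits, each of dimension at most $n+1-4k\le n-7$.
\end{theorem}

Thus \cite[Theorem 1.1]{CGM} holds without the hypothesis on exceptional orbits. The next result shows that, for connected groups without reflecting corners, Theorems \ref{thm.structure} and \ref{thm.index} list exactly the orbits at which a singularity can form.

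\begin{theorem}\label{thm.sharp}
Suppose that $G$ is connected, and let $P$ be a non-reflecting corner. Then, for some invariant metric, there is an admissible sequence whose limit interface is singular along $P$. If $P$ is stable, the solutions can be chosen to be stable.
\end{theorem}

On the other hand, these singularities are not generic. We give the space of invariant metrics the $C^\infty$ topology.

\begin{theorem}\label{thm.generic}
For each $L>0$ there is an open dense set of invariant metrics for which no limit interface of mass at most $L$ contains a non-reflecting corner. In particular, suppose that there are no reflecting corners, as is the case when there are no exceptional orbits. Then for a residual set of invariant metrics, every limit interface is a sum of smooth closed immersed minimal hypersurfaces.
\end{theorem}

We apply these results to the equivariant $p$-widths $\omega_p^G$ of Wang \cite{WangDensity}.

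\begin{corollary}\label{cor.widths}
For every cohomogeneity $2$ action, every invariant metric and every $p\ge1$,
\[
\omega_p^G(M,g)=\sum_{a=1}^{J} m_a\Area(\Sigma_a),
\]
where the $\Sigma_a$ are $G$-invariant minimal hypersurfaces, smoothly immersed outside the stable corners. If there is no stable corner, for instance if $G$ is a torus, they are smooth for every invariant metric. If no stable corner is reflecting, they are smooth for a residual set of invariant metrics.
\end{corollary}

\begin{remark}
Two questions are left open. A singular minimal hypersurface through a reflecting corner can persist for all invariant metrics (Example \ref{ex.sphere}), and we do not know whether it can arise from min-max for a generic metric. We also do not know whether, in the presence of stable corners, \emph{every} invariant metric admits a smooth closed invariant minimal hypersurface.
\end{remark}

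\subsection{An explanation of the method}

Exceptional orbits are excluded in \cite{CGM} because the index may concentrate at an orbifold point of $M/G$. We avoid the issue by not using the index there. In place of curvature estimates and the classification of entire solutions, we use the conservation laws obtained by expanding the B\"acklund transformation of the Sine--Gordon equation in its parameter. These are classical in the flat case \cite{WSK}. On $M$ they hold up to an error controlled by the energy density, and this forces the edges at each vertex of the limiting net to occur in opposite pairs.

At a singular orbit the tangent cone must be a multiple of $T_xP\times C_x$. In the phase plane used for invariant minimal hypersurfaces in \cite{BDG,Hsiang,FK}, the cone is attracting as the radius \emph{increases}. Hence at most one solution approaches it as the radius tends to zero. This uniqueness replaces the regularity theory for stable hypersurfaces, and it works at any multiplicity.

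Uniqueness also leads to generic regularity. We bend the one geodesic leaving a corner so that it continues as a typical trajectory of the geodesic flow, and show that it can then no longer close up.

\subsection{Paper outline}

\begin{enumerate}
\item In \S\ref{sec.background} we recall the convergence theory and describe the orbit space.
\item In \S\ref{sec.nonsingular} we prove regularity at principal and exceptional orbits.
\item In \S\ref{sec.singular} we treat singular orbits and prove Theorem \ref{thm.structure}.
\item In \S\ref{sec.index} we prove Theorem \ref{thm.index} and Corollary \ref{cor.widths}.
\item In \S\ref{sec.generic} we prove Theorem \ref{thm.generic}.
\item In \S\ref{sec.examples} we prove Theorem \ref{thm.sharp} and give an example in the round sphere.
\end{enumerate}

\section{Background}\label{sec.background}

We use Allard's monotonicity, constancy, compactness and regularity theorems \cite{Allard} freely. The multiplicity one varifold of a hypersurface $\Sigma$ is denoted by $|\Sigma|$.

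\subsection{Allen--Cahn varifolds}\label{sec.AC}

For a solution $u$, let $V(u)$ be the $n$-varifold with weight $\frac{\pi^2}{8}\eps|\nabla u|^2\,d\mathrm{vol}$ and tangent planes $(\nabla u)^\perp$. Here $8/\pi^2$ is the energy of the heteroclinic solution. The following is due to Hutchinson--Tonegawa \cite{HT} and Tonegawa--Wickramasekera \cite{TW}. For the Riemannian versions, whose estimates are uniform along smoothly converging metrics, see \cite[Appendix B]{Guaraco}, \cite{Hiesmayr} and \cite[Appendix C]{CMwidths}.

\begin{theorem}\label{thm.HT}
Along a subsequence of any admissible sequence, $V(u_i)$ converges to a stationary integral varifold $V$ in $(M,g)$. Moreover $|u_i|\to1$ locally uniformly off $\spt V$, and
\begin{equation}\label{discrepancy}
\int_M\Big|\frac{\eps_i}{2}|\nabla u_i|^2-\frac{W(u_i)}{\eps_i}\Big|\to0 .
\end{equation}
If the $u_i$ are stable in an open set $U$ in which $\spt V$ is a smooth embedded hypersurface, then
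\begin{equation}\label{stability}
\int\big(|A|^2+\Ric(\nu,\nu)\big)f^2\,d\|V\|\le\int|\nabla f|^2\,d\|V\|\qquad\text{for all }f\in C^1_c(U).
\end{equation}
\end{theorem}

\subsection{Principal and exceptional orbits}

Let $M^{sing}$ be the union of the singular orbits, and put $M'=M\setminus M^{sing}$. For $x\in M'$, let $S$ be a small two-dimensional slice at $x$, and let $H\subset G_x$ be the kernel of the slice representation. Then $G/H\times S\to G\cdot S$ is a finite covering. After pulling back $g$, the projection to $S$ is a Riemannian submersion onto a smooth metric $h$, and its fibres have smooth positive volume $\cV$. We call $S$, with the Hsiang--Lawson metric
\[
\bar g=\cV^2h,
\]
a \emph{local quotient}. The local quotients are the charts of a Riemannian orbifold $(X,\bar g)$, where $X=M'/G$.

The area of an invariant hypersurface in $G/H\times S$ is the $\bar g$-length of its projection \cite{HL}. Thus an invariant stationary integral $n$-varifold induces a stationary integral $1$-varifold in each local quotient. By Allard--Almgren \cite{AA}, the latter is a locally finite net of geodesic segments with integer multiplicities.

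\begin{definition}
A $G$-invariant stationary integral $n$-varifold in $M$ is \emph{straight} if, near every point of every local quotient, it is a finite sum of geodesics passing through that point, with repetitions allowed.
\end{definition}

A geodesic of $X$ which lies in the support of a straight varifold for an interval of time remains in it for as long as it is defined.

\subsection{Singular orbits}\label{sec.sector}

Let $P=G\cdot x$ have codimension $d\ge3$, and let $K$ be the identity component of $G_x$. By M\"unzner's structure theory \cite{Munzner}, the $K$-orbits in the unit sphere of $N_x$ are parametrized by a great circle arc $e(\theta)$, $0\le\theta\le\pi/k$, which meets them orthogonally. The two end orbits have codimensions $m_1+1,\,m_2+1\ge2$ in the sphere, where $d-2=k(m_1+m_2)/2$. The others are principal, with volume proportional to
\[
v_0(\theta)=\sin^{m_1}(k\theta/2)\cos^{m_2}(k\theta/2).
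\]
Their mean curvature $\psi=v_0'/v_0$ has a single zero $\theta_*$, and
\begin{equation}\label{psi}
\cot^2(k\theta_*/2)=m_2/m_1,\qquad \psi'(\theta_*)=-k(d-2).
\end{equation}
The Riccati equation in the sphere reads $\psi'=-|A|^2-(d-2)$. Hence the cone $C_x$ has $|A|^2=(k-1)(d-2)r^{-2}$.

The orbits near $P$ are those of the points $F(r,\theta)=\exp_x(re(\theta))$. The open sector $\{0<r<r_0,\ 0<\theta<\pi/k\}$ is an orbifold chart for $X$. The group $G_x$ acts on it either trivially or by the reflection in $\theta=\theta_*$. In the first case the sector embeds in $X$ and consists of principal orbits. In the second case the orbits with $\theta=\theta_*$ are exceptional. This description also shows that $M^{sing}$ is compact and $\mathcal H^n(M^{sing})=0$.

For $r>0$, the isotropy group of $F(r,\theta)$ fixes the normal vector $\partial_rF$. If the orbit of this point is singular, its isoparametric family therefore consists of distance spheres, and it is not a corner. So corners are isolated, and there are finitely many.

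\begin{lemma}\label{lem.polar}
In the coordinates $t=\log r$ and $\theta$,
\[
\bar g=e^{2(d-1)t}\,v(e^t,\theta)^2\big(dt^2+a(e^t,\theta)^2d\theta^2\big).
\]
Here $v$ and $a$ are smooth and positive on $[0,r_0)\times(0,\pi/k)$, $a(0,\cdot)=1$, and $v(0,\cdot)$ is a constant multiple of $v_0$.
\end{lemma}

\begin{proof}
Choose Killing fields $Y_\alpha$ whose values at $x$ form a basis of $T_xP$. Choose Killing fields $X_1,\dots,X_{d-2}$ forming a basis of the Lie algebra of $K$ modulo the common isotropy algebra of the $e(\theta)$, $0<\theta<\pi/k$. Along $F$, the fields $Y_\alpha$, $r^{-1}X_j$ and $r^{-1}\partial_\theta F$ extend smoothly to $r=0$. Their values there are $Y_\alpha(x)$, $X_j\cdot e(\theta)$ and $e'(\theta)$. These vectors are linearly independent, and the three groups are mutually orthogonal.

The orbit volume is a constant times the norm of the wedge product of all the $Y_\alpha$ and $X_j$. Hence $\cV=r^{d-2}v$ with $v$ as stated. By the Gauss lemma, $h=dr^2+r^2a^2d\theta^2$, where $a$ is the length of the component of $r^{-1}\partial_\theta F$ normal to the orbit.
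\end{proof}

\section{Regularity at principal and exceptional orbits}\label{sec.nonsingular}

The goal of this section is the following statement.

\begin{proposition}\label{prop.straight}
Every limit interface is straight.
\end{proposition}

Fix an admissible sequence with $V(u_i)\to V\neq0$, and drop the index $i$. By the maximum principle, $|u|<1$. The function $\phi=\pi(u+1)$ takes values in $(0,2\pi)$ and solves $\eps^2\Delta\phi=\sin\phi$. Define $s$ and $\kappa$ by
\[
\phi=\HH(s),\qquad \HH(s)=4\arctan e^s,\qquad \kappa=\sin(\phi/2)=\sech s .
\]
Then $\HH'(s)=2\kappa$, $\HH''=\sin\HH$, $\cos(\phi/2)=-\tanh s$ and $W(u)=2\kappa^2/\pi^2$. In particular, $\int_M\kappa^2/\eps$ is bounded.

We work in a small ball $U\subset\subset M'$. Let $e_1,e_2$ be $g_i$-orthonormal vector fields on $U$ which are normal to the orbits and converge smoothly as $i\to\infty$. Set
\[
Z=e_1-\ii e_2,\qquad D=\eps Z,\qquad \bar D=\eps\bar Z,\qquad \zeta=Ds .
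\]
Since $s$ is invariant, $|\zeta|=\eps|\nabla s|$. We write $f=\cO(b)$ if $\eps^l|\nabla^lf|\le C_l\,b$ on $U$ for every $l\ge0$, with $C_l$ independent of $i$.

\subsection{Estimates for the phase}

\begin{lemma}\label{lem.harnack}
We have $D\phi=\cO(\kappa)$, $\kappa=\cO(\kappa)$, $\zeta=\cO(1)$ and
\begin{equation}\label{DDphi}
\bar DD\phi=\sin\phi+\cO(\eps\kappa).
\end{equation}
\end{lemma}

\begin{proof}
The metrics $\eps^{-2}g_i$ have uniformly bounded geometry. In these metrics $\phi$ and $2\pi-\phi$ are bounded positive solutions of $\Delta f=\sin f$, so all their derivatives are bounded. View the equation as the linear equation $\Delta f=\frac{\sin f}{f}f$. The Harnack inequality and the Schauder estimates give, for $l\ge1$,
\[
\eps^l|\nabla^l\phi|\le C_l\min(\phi,2\pi-\phi)\le\pi C_l\,\kappa .
\]
The first three claims follow, since $\zeta=D\phi/(2\kappa)$. On invariant functions, $\bar ZZ-\Delta$ acts as a first order operator with uniformly smooth coefficients. This gives \eqref{DDphi}.
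\end{proof}

Call a sequence $f=\cO(1)$ \emph{null} if $\int_{U'}|f|\kappa^2/\eps\to0$ for every $U'\subset\subset U$. The null sequences form an ideal among the $\cO(1)$ sequences. This ideal contains the $\cO(\eps)$ sequences and is closed under conjugation. It is also closed under $D$ and $\bar D$. Indeed, for a cutoff function $\chi\ge0$, an integration by parts gives
\[
\int\chi|Df|^2\frac{\kappa^2}{\eps}\le C\int_{\spt\chi}|f|\frac{\kappa^2}{\eps},
\]
and we conclude by Cauchy--Schwarz.

\begin{lemma}\label{lem.null}
The sequences $|\zeta|^2-1$, $\bar D\zeta$ and $D\zeta$ are null. Consequently, for $l\ge1$,
\begin{equation}\label{Dl}
D^l\phi=\HH^{(l)}(s)\,\zeta^l+\kappa\cdot(\text{null}).
\end{equation}
\end{lemma}

\begin{proof}
The claim for $|\zeta|^2-1$ is \eqref{discrepancy}. Substituting $\phi=\HH(s)$ in \eqref{DDphi} gives
\[
\bar D\zeta=(|\zeta|^2-1)\tanh s+\cO(\eps),
\]
which is null. Hence $\bar\zeta D\zeta=D(|\zeta|^2-1)-\zeta\,\overline{\bar D\zeta}$ is null, and so is $D\zeta=\zeta\bar\zeta D\zeta+(1-|\zeta|^2)D\zeta$. Since $\HH^{(l)}(s)$ is $\kappa$ times a polynomial in $\tanh s$, \eqref{Dl} follows by induction.
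\end{proof}

\subsection{Approximate conservation laws}

Let $\lambda$ be a formal variable. There is a unique formal series $w=\sum_{j\ge1}w_j\lambda^j$ such that
\begin{equation}\label{backlund}
\sin w=\lambda D(\phi-w).
\end{equation}
Indeed $w_1=D\phi$, and the equation determines each $w_j$ from the previous ones. Each $w_j$ is a universal polynomial in $D\phi,\dots,D^j\phi$, homogeneous of weight $j$ when $D^l\phi$ is given weight $l$. In particular $w_j=\cO(\kappa)$. Define $\cP_j$ and $\cQ_j$ by
\[
\sum_{j\ge2}\cP_j\lambda^j=1-\cos w,\qquad \sum_{j\ge2}\cQ_j\lambda^j=\lambda^2\big(1-\cos(\phi-w)\big).
\]
All identities and estimates for formal series are understood coefficient by coefficient.

\begin{lemma}\label{lem.conservation}
For every $j\ge2$, we have $\bar D\cP_j-D\cQ_j=\cO(\eps\kappa^2)$.
\end{lemma}

\begin{proof}
Let $R=\bar Dw-\lambda\sin(\phi-w)$. Apply $\bar D$ to \eqref{backlund}, and use \eqref{DDphi} and $[\bar D,D]w=\cO(\eps\kappa)$. This gives
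\[
\cos w\;\bar Dw=\lambda\sin\phi-\lambda D\bar Dw+\cO(\eps\kappa).
\]
By \eqref{backlund}, $D\bar Dw=DR+\cos(\phi-w)\sin w$. Since $\sin\phi=\sin(\phi-w)\cos w+\cos(\phi-w)\sin w$, we obtain
\[
R\cos w+\lambda DR=\cO(\eps\kappa).
\]
By induction on the coefficients, $R=\cO(\eps\kappa)$. Using \eqref{backlund} once more,
\[
\bar D(1-\cos w)=R\sin w+\lambda\sin w\,\sin(\phi-w)=R\sin w+\lambda^2D\big(1-\cos(\phi-w)\big),
\]
and $R\sin w=\cO(\eps\kappa^2)$.
\end{proof}

At $\|V\|$-almost every point of $U$, the unit normal of $V$ is normal to the orbits. Write it as $\nu=\cos\alpha\,e_1+\sin\alpha\,e_2$, with $\alpha$ defined modulo $\pi$.

\begin{lemma}\label{lem.limit}
For even $j\ge2$, in the sense of distributions on $U$,
\[
\frac{\cP_j}{\eps}\,d\mathrm{vol}\to\frac{4}{j-1}e^{-\ii j\alpha}\|V\|,\qquad
\frac{\cQ_j}{\eps}\,d\mathrm{vol}\to\frac{4}{j-1}e^{-\ii(j-2)\alpha}\|V\| .
\]
\end{lemma}

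\begin{proof}
Let $w^0,p_j,q_j$ be the functions of one variable given by the same recipe as $w,\cP_j,\cQ_j$, with $\phi=\HH$ and $D=\bar D=d/ds$. In this case the proof of Lemma \ref{lem.conservation} has no error terms, so $p_j'=q_j'$. Both functions vanish at infinity, so $p_j=q_j$. Taking square roots in the resulting identity of series gives
\[
\sin(w^0/2)=\lambda\sin\big((\HH-w^0)/2\big),
\]
where the sign is fixed by $w_1^0=2\kappa$. With $y=\tanh s$, this says $\tan(w^0/2)=\lambda\kappa/(1-\lambda y)$. Therefore
\[
\sum_jp_j\lambda^j=\frac{2\lambda^2\kappa^2}{1-2\lambda y+\lambda^2},\qquad
\sum_j\lambda^j\int_\R p_j\,ds=\int_{-1}^1\frac{2\lambda^2\,dy}{1-2\lambda y+\lambda^2}=2\lambda\log\frac{1+\lambda}{1-\lambda}.
\]
So $\int_\R p_j\,ds=4/(j-1)$ for even $j$. Since $\int_\R\kappa^2ds=2$, we can write
\[
p_j=\frac{2}{j-1}\kappa^2+\frac{dF_j}{ds},
\]
where $F_j$ is a polynomial in $y$ vanishing at $y=\pm1$. On $U$ we thus have $F_j(s)=\cO(\kappa^2)$.

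Now use \eqref{Dl}, homogeneity, and the identity
\[
1-\cos(\phi-w)=2\kappa^2+\cos\phi\,(1-\cos w)-\sin\phi\,\sin w,
\]
in which $\sin\phi=\cO(\kappa)$. They give
\[
\cP_j=p_j(s)\zeta^j+\kappa^2\cdot(\text{null}),\qquad \cQ_j=p_j(s)\zeta^{j-2}+\kappa^2\cdot(\text{null}).
\]
For $l\ge0$, Lemma \ref{lem.null} gives
\[
\frac1\eps\frac{dF_j}{ds}\,\zeta^l=\bar Z\big(F_j(s)\zeta^{l+1}\big)+\frac{\kappa^2}{\eps}\cdot(\text{null}).
\]
This tends to zero in distributions, because $\int_M\kappa^2\le C\eps$.

Finally, $V(u)$ has weight $\kappa^2|\zeta|^2/(2\eps)$, and $\zeta=|\zeta|\langle Z,\nabla u/|\nabla u|\rangle$ where $\nabla u\ne0$. Since $|\zeta|^2-1$ is null, varifold convergence gives $\frac{\kappa^2}{2\eps}\zeta^l\,d\mathrm{vol}\to e^{-\ii l\alpha}\|V\|$ for even $l\ge0$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.straight}]
Let $\beta=\alpha+\pi/2$, so that $\tau=\cos\beta\,e_1+\sin\beta\,e_2$ is tangent to $V$. Then
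\[
e^{-\ii j\alpha}\bar Z-e^{-\ii(j-2)\alpha}Z=2\ii\,e^{-\ii(j-1)\alpha}\,\tau .
\]
Multiply the estimate of Lemma \ref{lem.conservation} by $\chi/\eps^2$, where $\chi\in C_c^\infty(U)$. Integrate by parts and apply Lemma \ref{lem.limit}. For every odd $l=j-1\ge1$ we obtain
\begin{equation}\label{moments}
\Big|\int e^{-\ii l\beta}\,\tau(\chi)\,d\|V\|\Big|\le C_l\int|\chi|\,d\|V\| .
\end{equation}
Since $l$ is odd, the integrand does not depend on the sign of $\tau$.

Let $x\in U$. In the local quotient at $x$, finitely many geodesic segments of the net issue from $x$. Let $\beta_1,\dots,\beta_q$ be their directions and $n_1,\dots,n_q$ their multiplicities. Correspondingly, $V$ is near $x$ a sum of smooth hypersurfaces with common boundary $G\cdot x$.

Take $\chi=\chi_0(\dist(\cdot,x)/\rho)$ in \eqref{moments}, where $\chi_0\ge0$ is a cutoff equal to $1$ near $0$. Divide by $\rho^{n-1}$ and let $\rho\to0$. The right side tends to zero. On each limiting half-hyperplane, with $\tau$ pointing away from the boundary, the integral of $\tau(\chi)$ is the same negative constant. Hence
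\[
\sum_{b=1}^q n_b\,e^{-\ii l\beta_b}=0\qquad\text{for all odd }l\ge1 .
\]
All odd Fourier coefficients of the real measure $\sum_b n_b\delta_{\beta_b}$ therefore vanish, so it is invariant under $\beta\mapsto\beta+\pi$. Thus the segments come in opposite pairs of equal multiplicity, and each pair forms a geodesic through $x$.
\end{proof}

\section{Regularity at singular orbits}\label{sec.singular}

This section concerns arbitrary straight varifolds. We use the notation of \S\ref{sec.sector}, and a dot denotes $d/dt$.

\begin{lemma}\label{lem.unique}
Two $\bar g$-geodesic graphs $\theta=\theta(t)$, $t\le t_0$, which satisfy $(\theta,\dot\theta)\to(\theta_*,0)$ as $t\to-\infty$, coincide.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.polar}, geodesic graphs are the critical points of $\int e^{(d-1)t}v\,(1+a^2\dot\theta^2)^{1/2}\,dt$. The Euler--Lagrange equation has the form $\ddot\theta=\Phi(e^t,\theta,\dot\theta)$, where $\Phi$ is smooth up to $r=0$ and
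\begin{equation}\label{model}
\Phi(0,\theta,q)=(1+q^2)\big(\psi(\theta)-(d-1)q\big).
\end{equation}
Let $\theta_1,\theta_2$ be two solutions as in the statement, and put $Y=(\theta_1-\theta_2,\dot\theta_1-\dot\theta_2)$. By \eqref{psi},
\[
\dot Y=(B+o(1))Y\quad\text{as }t\to-\infty,\qquad B=\begin{pmatrix}0&1\\-k(d-2)&-(d-1)\end{pmatrix}.
\]
The matrix $B$ has negative trace and positive determinant, so its eigenvalues have negative real part. Hence there is an inner product on $\R^2$ in which $\langle BY,Y\rangle\le-c|Y|^2$ with $c>0$. In this norm, $|Y|$ is nonincreasing for $t$ near $-\infty$. Since $Y\to0$ as $t\to-\infty$, we get $Y\equiv0$.
\end{proof}

\begin{proposition}\label{prop.singular}
Let $V$ be straight, and let $P=G\cdot x\subset\spt V$ be a singular orbit. In a tube around $P$ we have $V=m|\Sigma_P|$, where $m$ is a positive integer and $\Sigma_P\setminus P$ is the embedded hypersurface corresponding to a graph as in Lemma \ref{lem.unique}. The unique tangent cone of $\Sigma_P$ at $x$ is $T_xP\times C_x$, with multiplicity one. If $P$ is not a corner, then $\Sigma_P$ is smooth and embedded across $P$.
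\end{proposition}

\begin{proof}
Any tangent cone of $V$ at $x$ is invariant under $K$ and under translations along $T_xP$. It is therefore the product of $T_xP$ with the cone over a $K$-invariant stationary integral $(d-2)$-varifold in the unit sphere of $N_x$. The support of this link has finite $\mathcal H^{d-2}$-measure. Away from the two end orbits it is thus a locally finite union of principal orbits. By the constancy theorem each of these has constant multiplicity and is minimal. The end orbits are $\mathcal H^{d-2}$-null. So the tangent cone is a positive multiple of $T_xP\times C_x$.

By monotonicity, the supports of the rescalings of $V$ converge locally in the Hausdorff sense. Hence, for $r>0$ small, $\spt V$ projects into the open sector, and $\theta\to\theta_*$ uniformly on $\spt V$ as $t\to-\infty$.

By Lemma \ref{lem.polar}, the Christoffel symbols of $\bar g$ in the coordinates $(t,\theta)$ are bounded on a half-strip around $\theta=\theta_*$. So $\bar g$-geodesics have uniformly bounded Euclidean curvature there. Since $V$ is straight, each geodesic in its support continues in both directions within the support. A curve of bounded curvature which stays for unit length in a strip of width $o(1)$ makes an angle $o(1)$ with that strip. Hence the slopes of all these geodesics tend to zero uniformly as $t\to-\infty$.

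It follows that, for $t_0$ sufficiently negative, every geodesic in $\spt V\cap\{t<t_0\}$ extends to a graph over $(-\infty,t_0)$ with $(\theta,\dot\theta)\to(\theta_*,0)$. By Lemma \ref{lem.unique} there is only one such graph, and by the constancy theorem its multiplicity $m$ is constant. The asymptotics of the graph give the claim about the tangent cone. If $k=1$, then $V/m$ is a stationary integral varifold of density one along $P$, and Allard's theorem shows that it is smooth there.
\end{proof}

\begin{proposition}\label{prop.decomposition}
Every straight varifold satisfies the conclusions of Theorem \ref{thm.structure}.
\end{proposition}

\begin{proof}
By straightness and Proposition \ref{prop.singular}, near each point of $M\setminus\Lambda$ the varifold is a finite sum of smooth embedded minimal sheets with integer multiplicities. Distinct geodesics through a point are transverse, and hence so are distinct sheets. The orbits lying on more than one sheet are isolated in $X$ and stay away from $M^{sing}$. So there are finitely many of them.

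Let $\widetilde\Sigma$ be the set of germs of sheets at points of $M\setminus\Lambda$. It is a $G$-manifold with a proper equivariant minimal immersion into $M\setminus\Lambda$, and the multiplicity is locally constant on it. Every point of $M$ has a neighborhood which meets the images of only finitely many components of $\widetilde\Sigma$; at points of $\Lambda$ this follows from Proposition \ref{prop.singular}. So $\widetilde\Sigma$ has finitely many components. Group them into $G$-orbits, and let the $\Sigma_a$ be the closures of the images of these groups. Then (i) holds, and (ii) follows from Proposition \ref{prop.singular} and Lemma \ref{lem.unique}. At a corner the tangent cone is not a union of hyperplanes, so $V$ is not immersed there.
\end{proof}

Propositions \ref{prop.straight} and \ref{prop.decomposition} prove Theorem \ref{thm.structure}. We call the hypersurfaces $\Sigma_a$ obtained in this way \emph{primitive}. Each $|\Sigma_a|$ is itself straight.

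\begin{corollary}\label{cor.one}
For a given metric, each corner lies on at most one primitive hypersurface.
\end{corollary}

\begin{proof}
Suppose that $\Sigma$ and $\Sigma'$ both contain the corner. The varifold $|\Sigma|+|\Sigma'|$ is straight, and has a single $G$-orbit of sheets near the corner. So $\Sigma$ and $\Sigma'$ are the same piece of its decomposition.
\end{proof}

\section{Solutions with bounded equivariant index}\label{sec.index}

\begin{proof}[Proof of Theorem \ref{thm.index}]
Suppose that $\Ind_G(u_i)\le N$, and that $P\subset\spt V$ is a corner with $d<4k$. Since $d\ge4$,
\[
(d-3)^2-4(k-1)(d-2)=(d-2)(d-4k)+1<0 .
\]
The sharp Hardy constant for the measure $r^{d-2}dr$ is $(d-3)^2/4$. Hence there is $f\in C_c^\infty(0,\infty)$ with
\[
\int_0^\infty\Big(f'(r)^2-\frac{(k-1)(d-2)}{r^2}f(r)^2\Big)r^{d-2}\,dr<0 .
\]
By Proposition \ref{prop.singular} and Allard's theorem, the rescalings of $\Sigma_P$ converge smoothly to $T_xP\times C_x$ away from $T_xP$. Thus $|A|^2=((k-1)(d-2)+o(1))r^{-2}$ as $r=\dist(\cdot,P)\to0$. Moreover, $r$ pushes $\|V\|$ forward to $(c+o(1))r^{d-2}dr$ for some $c>0$. So $f(r/\rho)$ violates \eqref{stability} for all small $\rho$.

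Choose $N+1$ such values of $\rho$ for which these functions are supported in disjoint invariant annular tubes. If $u_i$ is unstable in one of the tubes, then averaging a nonnegative first Dirichlet eigenfunction over $G$ gives an invariant negative direction supported in that tube. Hence $u_i$ is stable in at least one tube, and along a subsequence it is always the same one. This contradicts Theorem \ref{thm.HT}.

Finally, a stable corner has dimension $n+1-d\le n+1-4k\le n-7$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.widths}]
By \cite[\S3 and \S4]{CGM}, for each $p$ and all small $\eps$ there is an invariant solution $u_\eps$ with $|u_\eps|\le1$ and $\Ind_G(u_\eps)\le p$, and $\frac{\pi^2}{8}E_\eps(u_\eps)\to\omega_p^G(M,g)$. These results make no assumption on exceptional orbits. By \eqref{discrepancy}, a limit interface has mass $\omega_p^G(M,g)$. Apply Theorems \ref{thm.structure} and \ref{thm.index}, and Theorem \ref{thm.generic} for the last assertion. If $G$ is a torus, the $K$-orbits in $N_x$ have dimension at most $d/2$. Then $d-2\le d/2$, so $d\le4$ and no corner is stable.
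\end{proof}

\section{Generic regularity}\label{sec.generic}

We need a compactness statement and a fact about the geodesic flow of $X$, which may be incomplete.

\begin{lemma}\label{lem.compact}
Let $g_i\to g$ be invariant metrics, and let $V_i$ be straight for $g_i$, with bounded mass. Then a subsequence converges to a varifold which is straight for $g$, and the supports converge in the Hausdorff sense.
\end{lemma}

\begin{proof}
By Allard's compactness theorem and monotonicity, only straightness needs proof. In a local quotient, take a small ball which is strictly convex for $\bar g$ and for $\bar g_i$, $i$ large. There $V_i$ is a sum of geodesic chords. Those meeting the concentric ball of half the radius have length bounded below, so their number, counted with multiplicity, is bounded. Along a subsequence they converge to $\bar g$-geodesic chords.
\end{proof}

Let $SX$ be the unit tangent bundle of the orbifold $(X,\bar g)$. Its Liouville measure $\mu$ is preserved by the local geodesic flow $\varphi_T$, and has finite total mass $2\pi\int_M\cV$.

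\begin{lemma}\label{lem.flow}
For $\mu$-almost every $\xi\in SX$, the trajectory $\varphi_T\xi$ is defined for all $T\in\R$, accumulates at $\xi$ as $T\to+\infty$, and never passes through $-\xi$.
\end{lemma}

\begin{proof}
The set $M^{sing}$ is compact and $\mathcal H^n$-null. So there are smooth functions $\eta\colon M\to[0,1]$, equal to $1$ near $M^{sing}$, with arbitrarily small $W^{1,1}$ norm. By averaging we take them to be invariant.

Let $I_T$ be the set of $\xi$ whose forward trajectory ceases to exist by time $T$. Such a trajectory leaves every compact subset of $X$, so $\eta$ reaches the value $1$ along it. Integrating along trajectories and using the invariance of $\mu$, we get
\[
\int_{I_T}(1-\eta)\,d\mu\le T\int_{SX}|d\eta|_{\bar g}\,d\mu=2\pi T\int_X|d\eta|_h\,\cV\,dA_h=2\pi T\int_M|\nabla\eta| .
\]
Also $\int\eta\,d\mu=2\pi\int_M\eta\cV$. Letting $\eta\to0$ in $W^{1,1}$ gives $\mu(I_T)=0$. So almost every trajectory is complete, and the second claim is Poincar\'e recurrence.

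If $\varphi_T\xi=-\xi$, then $\xi'=\varphi_{T/2}\xi$ satisfies $\xi'=-\xi'$ in $SX$. In an orbifold chart, such a vector is either based at the centre of a rotation, or based on the axis of a reflection and orthogonal to it. These vectors form countably many smooth curves in the three-dimensional space $SX$. Their trajectories therefore fill a set of measure zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.generic}]
Fix a non-reflecting corner $P$. By Corollary \ref{cor.one}, each invariant metric $g$ has at most one primitive hypersurface $\Sigma(g)$ containing $P$. Let $\ell(g)$ be its area, and put $\ell(g)=\infty$ if there is none. A straight varifold containing $P$ has mass at least $\ell(g)$. By Lemma \ref{lem.compact}, the set $\{\ell\le L\}$ is closed. We show that it has empty interior. This suffices, since there are finitely many corners and we may intersect over $L\in\mathbb N$.

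Suppose that $\ell\le L$ on a nonempty open set $\mathcal U$ of invariant metrics.

\medskip\noindent\textbf{Step 1: A point of continuity.}
After shrinking $\mathcal U$, monotonicity gives $\delta>0$ such that every nonzero stationary integral $n$-varifold, for any metric in $\mathcal U$, has mass at least $\delta$. Choose $g\in\mathcal U$ with $\ell(g)>\sup_{\mathcal U}\ell-\delta$, and write $\Sigma=\Sigma(g)$. We claim that
\begin{equation}\label{continuity}
|\Sigma(g_i)|\to|\Sigma|\qquad\text{whenever }g_i\to g .
\end{equation}
Indeed, a subsequential limit is straight and contains $P$. By Proposition \ref{prop.decomposition} it equals $|\Sigma|+V'$, with $V'$ stationary and integral. The mass of $V'$ is less than $\delta$, so $V'=0$.

\medskip\noindent\textbf{Step 2: Bending the geodesic.}
We use a conformal deformation, as is done for closed geodesics in \cite{MSS}. Take the coordinates $(t,\theta)$ defined by $g$ near $P$. Since $P$ is not reflecting, the open sector embeds in $X$ and consists of principal orbits. Choose $t_0$ so that, in $\{t\le t_0+1\}$, the hypersurface $\Sigma$ is the single graph $\theta_0(t)$ of Proposition \ref{prop.singular}. Let $\xi$ be its unit tangent vector at $t=t_0$, pointing away from $P$.

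The vectors satisfying Lemma \ref{lem.flow} form a dense set which is invariant under the flow, and $\xi$ is transverse to $\{t=t_0\}$. So there are such vectors $\xi_i\to\xi$ based on $\{t=t_0\}$. Their $\bar g$-geodesics contain graphs $\theta_i(t)$ over $[t_0-1,t_0+1]$ which converge smoothly to $\theta_0$. Using a fixed cutoff, form graphs $\hat\theta_i$ equal to $\theta_0$ for $t\le t_0-\frac23$ and to $\theta_i$ for $t\ge t_0-\frac13$. Their geodesic curvatures vanish outside $[t_0-\frac23,t_0-\frac13]$ and tend to zero smoothly.

Replacing $g$ by $e^{2f}g$, with $f$ invariant, replaces $\bar g$ by $e^{2nf}\bar g$. Choose $f_i$ vanishing on the graph of $\hat\theta_i$, with the normal derivative that makes this graph a geodesic of $e^{2nf_i}\bar g$. We can take $f_i\to0$ in $C^\infty$, supported in a fixed compact subset of $\{t_0-1<t<t_0\}$ in the open sector. Then $g_i=e^{2f_i}g$ belongs to $\mathcal U$ for large $i$.

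\medskip\noindent\textbf{Step 3: The contradiction.}
Since $g_i=g$ near $P$, Proposition \ref{prop.singular} and Lemma \ref{lem.unique} show that $\Sigma(g_i)=\Sigma$ near $P$. By straightness, $\Sigma(g_i)$ contains the whole graph of $\hat\theta_i$. In $\{|t-t_0|<1\}$, the remainder of $|\Sigma(g_i)|$ is a stationary integral varifold, and it tends to zero by \eqref{continuity}. By monotonicity, for large $i$ the hypersurface $\Sigma(g_i)$ consists of the graph alone near $\{t=t_0\}$.

Now follow the forward $\bar g$-geodesic of $\xi_i$. It leaves the tube $\{t\le t_0\}$, and by recurrence it returns to this tube at a first time $T>0$. Until then it is also a $\bar g_i$-geodesic, so it stays in the projection of $\Sigma(g_i)$. It must therefore return along the graph, which means that $\varphi_T\xi_i=-\xi_i$. This contradicts the choice of $\xi_i$.
\end{proof}

\section{Examples of singular limits}\label{sec.examples}

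In this section we prove Theorem \ref{thm.sharp}. We first need a smoothing of the cone. Such hypersurfaces go back to \cite{BDG}; see also \cite{FK,HS}. We include a proof because we need the stable cones which are not minimizing as well. Orient the sector so that $m_1\ge m_2$.

\begin{lemma}\label{lem.leaf}
Let $k\ge2$. There is a smooth embedded $K$-invariant minimal hypersurface in the Euclidean space $N_x$ given by a graph $\theta(t)$, $t\ge0$, with $\theta(0)=0$ and $(\theta,\dot\theta)\to(\theta_*,0)$ as $t\to+\infty$. If $d\ge4k$, it is everywhere transverse to the radial vector field.
\end{lemma}

\begin{proof}
Parametrize a curve in the $(t,\theta)$-plane by Euclidean arclength, with tangent $(\cos\omega,\sin\omega)$. It is a geodesic of $e^{2(d-1)t}v_0^2(dt^2+d\theta^2)$ if $\omega'=\psi\cos\omega-(d-1)\sin\omega$. In that case
\begin{equation}\label{lyapunov}
(v_0\cos\omega)'=(d-1)v_0\sin^2\omega .
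\end{equation}
Near $\theta=0$, solve
\[
y(\theta)=\frac{d-1}{v_0(\theta)}\int_0^\theta v_0\sqrt{1-y^2}
\]
for $y=\cos\omega$ by contraction. This gives a geodesic leaving $(0,0)$ orthogonally to the wall $\theta=0$, with $\cos\omega\sim(d-1)\theta/(m_1+1)$. The corresponding hypersurface is $C^1$, and minimal off a submanifold of codimension at least two in it. Hence it is smooth.

By \eqref{lyapunov}, $v_0\cos\omega$ is positive and nondecreasing. So, after any initial interval, $(\theta,\omega)$ stays in a compact subset of $(0,\pi/k)\times(-\pi/2,\pi/2)$. By LaSalle's principle it converges to $(\theta_*,0)$. This proves the first claim.

Now let $d\ge4k$, so that $m_1+m_2\ge6$ and $m_1\ge3$. Put $q=\dot\theta$ and $c=2/(d-1)$. As $\theta\to0$,
\[
q\sim\frac{m_1+1}{(d-1)\theta},\qquad c\psi\sim\frac{2m_1}{(d-1)\theta}.
\]
So the trajectory starts in the region $0<q<c\psi$, where $\theta<\theta_*$. By \eqref{model}, $\dot q=\psi>0$ on the side $q=0$. On the side $q=c\psi$,
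\[
\frac{d}{dt}(q-c\psi)=-\psi\big(1+c^2(\psi^2+\psi')\big).
\]
With $z=\cot^2(k\theta/2)\ge m_2/m_1$, we have
\[
\psi^2+\psi'=\frac{k^2}{4}\Big(m_1(m_1-1)z+\frac{m_2(m_2-1)}{z}-2m_1m_2-m_1-m_2\Big).
\]
Since $m_1\ge m_2$, this is nondecreasing for $z\ge m_2/m_1$. It is thus at least $-k(d-2)$. This exceeds $-c^{-2}$, because $(d-1)^2-4k(d-2)=(d-2)(d-4k)+1>0$. So the trajectory cannot cross either side, and it cannot reach the equilibrium in finite time. Hence $q>0$ throughout, which is the second claim.
\end{proof}

We also use the following consequence of known results.

\begin{lemma}\label{lem.PR}
Let $G$ be connected. Let $\Sigma$ be a smooth closed embedded nondegenerate minimal hypersurface, for an invariant metric, which bounds a domain. For small $\eps$ there are invariant solutions with $|u_\eps|\le1$, bounded energy and $V(u_\eps)\to|\Sigma|$, whose Morse index equals that of $\Sigma$.
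\end{lemma}

\begin{proof}
Pacard--Ritor\'e \cite{PR} construct solutions converging to $\Sigma$ with multiplicity one. By \cite[Theorem 5.11]{CM3d}, for small $\eps$ the index plus the nullity of $u_\eps$ is at most that of $\Sigma$. By \cite{Gaspar,Hiesmayr}, the index of $u_\eps$ is at least that of $\Sigma$. So the indices agree and $u_\eps$ has no nullity. For every Killing field $Y$, the function $Yu_\eps$ solves the linearized equation, and hence vanishes. Since $G$ is connected, $u_\eps$ is invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}]
We close up the hypersurface of Lemma \ref{lem.leaf} and change the metric conformally, in the spirit of Smale \cite{Smale}.

Identify a neighborhood of $P$ with $G\times_{G_x}N_x$. Choose an invariant metric $g_0$ on $M$ which is a connection metric on $\{r\le5\}$. That is, the fibres are Euclidean, they are orthogonal to the horizontal spaces given by an invariant complement of the isotropy algebra, and the projection to $P$ is a Riemannian submersion. The horizontal spaces are tangent to the orbits. So in this region $\bar g_0$ is a constant multiple of $e^{2(d-1)t}v_0^2(dt^2+d\theta^2)$, and dilations preserve its geodesics.

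For small $\rho>0$, define a curve in the sector as follows. In $r\le1$ it is the curve of Lemma \ref{lem.leaf} dilated by $\rho$. In $1\le r\le2$ it is interpolated to $\theta=\theta_*$ by a fixed cutoff. It then follows a fixed embedded curve in $2\le r\le4$, which ends on the wall $\theta=0$ along the circle $r=4$. Since $P$ is not reflecting, this defines a smooth closed embedded hypersurface $\Sigma_\rho$ which bounds an invariant domain. As $\rho\to0$, it converges as a varifold, and smoothly away from $P$, to a hypersurface $\Sigma_0$ which is singular along $P$.

Let $\delta_\rho$ be the signed distance to $\Sigma_\rho$. Let $H_\rho=\Delta\delta_\rho|_{\Sigma_\rho}$ be its mean curvature, which vanishes for $r\le1$. Let $\chi(r)\ge0$ vanish for $r\le1/2$ and equal $1$ for $r\ge1$. Extend $H_\rho$ and $\chi|_{\Sigma_\rho}$ to be constant along normal geodesics. For $b>0$, set
\[
g_{\rho,b}=e^{2f}g_0,\qquad f=-\frac1nH_\rho\delta_\rho+b\chi\delta_\rho^2 ,
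\]
where $f$ is cut off at a small fixed distance from $\Sigma_\rho$. These metrics are invariant, and they converge smoothly as $\rho\to0$. The hypersurface $\Sigma_\rho$ is minimal for $g_{\rho,b}$. Its Jacobi operator $\Delta+|A|^2+\Ric(\nu,\nu)$ is
\[
L_{\rho,b}=L_{\rho,0}-2nb\chi .
\]
By unique continuation, the eigenvalues are strictly monotone in $b$. Fix a sequence $\rho_i\to0$. Then, for all but countably many $b$, every $\Sigma_{\rho_i}$ is nondegenerate.

Suppose that $P$ is stable. By Lemma \ref{lem.leaf}, the dilations give a positive invariant Jacobi field for $g_0$ on each dilated hypersurface. Normalize it to equal $1$ at $r=1$. By the Harnack inequality and elliptic estimates, on $1\le r\le2$ it is bounded below and bounded in $C^2$, uniformly in $\rho$. Regard it as a function of $r$ and interpolate it there to the constant $1$. We obtain a positive function $\varphi_\rho$ on $\Sigma_\rho$ with $L_{\rho,0}\varphi_\rho=0$ for $r\le1$, and $L_{\rho,0}\varphi_\rho\le C\varphi_\rho$ elsewhere, where $C$ is independent of $\rho$. If $2nb>C$, then $L_{\rho,b}\varphi_\rho\le0$, so $\Sigma_\rho$ is stable.

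Fix $b$ so that every $\Sigma_{\rho_i}$ is nondegenerate, with $2nb>C$ if $P$ is stable. Apply Lemma \ref{lem.PR} in the metric $g_i=g_{\rho_i,b}$, with $\eps_i$ sufficiently small. This gives an admissible sequence with limit interface $|\Sigma_0|$, and the solutions are stable if $P$ is stable.
\end{proof}

\begin{example}\label{ex.sphere}
Corners also occur along sequences with a fixed metric. For $m\ge2$, let $G=SO(m)\times SO(m)$ act on the round sphere $S^{2m}\subset\R^m\times\R^m\times\R$, with coordinates $(y_1,y_2,z)$. The two poles are corners with $k=2$ and $d=2m$.

Minimize $E_\eps$ among invariant functions which are odd under the exchange of $y_1$ and $y_2$. By truncation and symmetric criticality we obtain a solution with $|u_\eps|\le1$. Its energy is bounded, by comparison with the heteroclinic profile composed with the signed distance to $\Sigma=\{|y_1|=|y_2|\}$. Since $u_\eps=0$ on $\Sigma$, Theorem \ref{thm.HT} shows that every limit interface contains the poles, and so it is singular there. For $m=2,3$ we have $n<7$. Thus the index bound cannot be dropped from Theorem \ref{thm.index}.

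If the exchange of $y_1$ and $y_2$ is added to $G$, the poles become reflecting corners. Then $\Sigma$ projects to the axis of a reflection in the local quotients, so it is minimal for every invariant metric.
\end{example}

\end{document}
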